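\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\dist}{\operatorname{dist}}

\title[Ptolemy spaces with uniformly continuous midpoints]
{Ptolemy spaces with uniformly continuous midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esp\'inola and Nicolae extend parts of the fixed point theory of $\CAT(0)$
spaces to geodesic Ptolemy spaces with a uniformly continuous midpoint map,
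and leave open whether this class is larger. We prove that all such spaces are
$\CAT(0)$. No completeness, local compactness, or dimension bound is assumed.
Equicontinuity of midpoints in one endpoint is enough, and the Ptolemy
inequality is needed only on geodesic triangles. The main step is a triangle
comparison with an optimal error term. Two Ptolemy inequalities transport a
failed comparison to points closer and closer to the equality case of the
triangle inequality, and these points force nearby midpoints apart. In the
opposite direction, we construct a complete, uniquely geodesic Ptolemy space
that is not $\CAT(0)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Ptolemy space} is a metric space $(X,d)$ in which
\begin{equation}\label{eq:ptolemy}
 d(x_1,x_3)d(x_2,x_4)\le d(x_1,x_2)d(x_3,x_4)+d(x_1,x_4)d(x_2,x_3)
\end{equation}
for any four points. A \emph{midpoint map} assigns to each pair $x,y$ a point
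$m(x,y)$ at distance $d(x,y)/2$ from both. A $\CAT(0)$ space is a geodesic
Ptolemy space, and its midpoint map is Lipschitz.

Foertsch, Lytchak, and Schroeder \cite{FLS} embed every Ptolemy space in a
complete geodesic one, so a geodesic Ptolemy space need not be $\CAT(0)$. They
prove that it is $\CAT(0)$ if it is Busemann convex, and that it is uniquely
geodesic if it is locally compact or has a continuous midpoint map. Whether
proper geodesic Ptolemy spaces are $\CAT(0)$ is asked in \cite{FS,MS}. The
recent preprint \cite{PUC} answers this question. It proves the $\CAT(0)$
property for locally compact geodesic Ptolemy spaces, and for complete ones
whose compact subsets are finite dimensional.

Both of these hypotheses exclude infinite-dimensional Hilbert space, so neither
characterizes the $\CAT(0)$ property. Esp\'inola and Nicolae \cite{EN1,EN2}
study a hypothesis that every $\CAT(0)$ space satisfies, namely uniform
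continuity of the midpoint map. For complete geodesic Ptolemy spaces they derive
from it reflexivity, uniqueness of asymptotic centers, and fixed point theorems.
Their work leaves open whether it forces the space to be $\CAT(0)$. We show that
it does.

Say that a geodesic space has \emph{Ptolemaic triangles} if \eqref{eq:ptolemy}
holds whenever the four points lie on the sides of one geodesic triangle,
possibly degenerate. Every geodesic Ptolemy space has this property.

\begin{theorem}\label{thm:main}
For a geodesic space $X$ with Ptolemaic triangles, the following are equivalent.
\begin{enumerate}
 \item[(a)] $X$ is $\CAT(0)$.
 \item[(b)] $X$ has a midpoint map that is uniformly continuous on bounded sets.
 \item[(c)] $X$ has a midpoint map $m$ such that, for every $y\in X$ and every
 nonempty bounded set $B\subseteq X$,
 \[
  \lim_{y'\to y}\ \sup_{z\in B}d\bigl(m(y,z),m(y',z)\bigr)=0.
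 \]
 \item[(d)] For all $p,q\in X$, every sequence $(z_n)$ for which $d(p,z_n)$ and
 $d(q,z_n)$ both tend to $d(p,q)/2$ is Cauchy.
\end{enumerate}
These conditions hold if $X$ is locally compact, and also if $X$ is uniformly
convex with an arbitrary modulus.
\end{theorem}

For Ptolemy spaces, the locally compact case is Theorem~1.2 of \cite{PUC}, and
we claim no priority for it. We use nothing from that preprint. We have not
compared the proofs, so intermediate steps may overlap.

Condition (d) is a stable form of uniqueness of midpoints. Uniqueness itself is
not enough.

\begin{theorem}\label{thm:example}
There is a bounded, complete, uniquely geodesic Ptolemy space that is not
$\CAT(0)$.
\end{theorem}

One case between the two theorems is not settled here. We do not know whether
a midpoint map that is merely continuous forces the $\CAT(0)$ property.

The proof of Theorem~\ref{thm:main} starts in the plane. Inversion at a vertex
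of a comparison triangle selects two points on the adjacent sides at which two
Ptolemy inequalities are equalities. If comparison fails at the vertex, it fails
at one of these two points. Iteration gives a comparison theorem whose error is
exactly the limiting width of the set of almost geodesic points. A quantitative
form of the uniqueness argument of \cite{FLS} then bounds this width by the
oscillation of the midpoint map. For Theorem~\ref{thm:example}, we modify the
averaging construction of \cite{FLS} so that it adds a segment only where no
intermediate point exists.

\section{Inversion and a planar inequality}

Fix $0<\tau<L$ and $c>0$. Let $H\subseteq\R^2$ be the closed upper half-plane,
and put
\[
 \bar p=(0,0),\qquad \bar q=(L,0),\qquad \eta=(\tau,-c).
\]
For $\zeta\in H$, write
\[
 a=|\zeta-\bar p|,\qquad b=|\zeta-\bar q|,\qquad f=|\zeta-\eta|.
\]
We call $\zeta$ \emph{admissible} if it lies in the open upper half-plane and
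\begin{equation}\label{eq:alpha-beta}
 \eta-\zeta=\alpha(\bar p-\zeta)+\beta(\bar q-\zeta)
 \qquad\text{with }\alpha,\beta>0.
\end{equation}
The coefficients $\alpha,\beta$ depend continuously on $\zeta$ and $\eta$.

\begin{lemma}[Position of the vertex]\label{lem:position}
If $a+b>L$ and $f\le\min\{a+\tau,\ b+L-\tau\}$, then $\zeta$ is admissible.
\end{lemma}

\begin{proof}
Write $\zeta=(\xi,h)$. The segment from $\zeta$ to $\eta$ meets the horizontal
axis at $(x_0,0)$, where $x_0=(c\xi+h\tau)/(c+h)$. Suppose that $x_0\le0$.
Since $\zeta\ne\bar p$, we have $\xi<0$ and $c\ge h\tau/|\xi|$. Hence
\[
 f^2=a^2+\tau^2+c^2+2\tau|\xi|+2hc
 \ge a^2+\tau^2+c^2+\frac{2\tau a^2}{|\xi|}
 >(a+\tau)^2,
\]
contrary to the hypothesis. Thus $x_0>0$, and symmetrically $x_0<L$. If $h=0$,
then $\zeta=(x_0,0)$ and $a+b=L$, which is excluded. So $h>0$, and $\eta-\zeta$
is a positive multiple of $(x_0,0)-\zeta$. This gives \eqref{eq:alpha-beta}.
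\end{proof}

\begin{lemma}[Two simultaneous Ptolemy equalities]\label{lem:equalities}
Let $\zeta$ be admissible, and suppose that $f^2\le\alpha a^2+\beta b^2$. There
are $s\in(0,a]$ and $t\in(0,b]$ with
\begin{equation}\label{eq:steps}
 \min\Bigl\{\frac sa,\frac tb\Bigr\}
 \ge\min\Bigl\{1,\frac{f^2}{(\alpha+\beta)(a+b)^2}\Bigr\}
\end{equation}
and with the following property. Let $u_0\in[\zeta,\bar p]$ and
$v_0\in[\zeta,\bar q]$ be the points at distances $s$ and $t$ from $\zeta$, and
put
\[
 \begin{gathered}
 r=a-s,\qquad r'=b-t,\qquad d_0=|u_0-v_0|,\\
 A_0=|u_0-\bar q|,\quad B_0=|v_0-\bar p|,\quad
 F_0=|u_0-\eta|,\quad G_0=|v_0-\eta|.
 \end{gathered}
\]
Then
\begin{equation}\label{eq:equalities}
 Ld_0=A_0B_0-rr',\qquad fd_0=tF_0+sG_0.
\end{equation}
If $f^2=\alpha a^2+\beta b^2$, then $s=a$ and $t=b$.
\end{lemma}

\begin{proof}
There is a unique $\mu\in(0,\max\{a^2,b^2\}]$ such that
\[
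 \alpha\min\{\mu,a^2\}+\beta\min\{\mu,b^2\}=f^2.
\]
Put $s=\min\{\mu/a,a\}$ and $t=\min\{\mu/b,b\}$. The bound
$\mu\ge f^2/(\alpha+\beta)$ gives \eqref{eq:steps}, and the last assertion is
immediate.

If $s=a$ or $t=b$, the first equality in \eqref{eq:equalities} is trivial.
Otherwise $sa=tb$, so $\bar p,u_0,v_0,\bar q$ lie on a circle in this order, and
the equality is Ptolemy's theorem.

For the second equality, invert at $\zeta$ by setting
$x^*=(x-\zeta)/|x-\zeta|^2$. Then $u_0^*=(\bar p-\zeta)/(sa)$ and
$v_0^*=(\bar q-\zeta)/(tb)$, so
\[
 \eta^*=\frac{\alpha sa}{f^2}\,u_0^*+\frac{\beta tb}{f^2}\,v_0^*.
\]
The two coefficients are positive and have sum one. Therefore
$|u_0^*-v_0^*|=|u_0^*-\eta^*|+|\eta^*-v_0^*|$, that is,
\[
 \frac{d_0}{st}=\frac{F_0}{sf}+\frac{G_0}{tf}.\qedhere
\]
\end{proof}

\begin{proposition}[Planar transport inequality]\label{prop:planar}
In the setting of Lemma~\ref{lem:equalities}, let $u,v\in H$ satisfy
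$|u-\bar p|=r$ and $|v-\bar q|=r'$. Then
\begin{equation}\label{eq:planar}
 t|u-\eta|+s|v-\eta|
 \le\frac fL\bigl(|u-\bar q|\,|v-\bar p|-rr'\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $A=|u-\bar q|$, $B=|v-\bar p|$, $F=|u-\eta|$, and $G=|v-\eta|$. We first
prove that
\begin{equation}\label{eq:tangent}
 F^2\le F_0^2+k(A^2-A_0^2),
 \qquad
 k=\frac{fF_0B_0}{tLA_0}.
\end{equation}
If $r=0$, then $u=u_0$ and there is nothing to prove. Let $r>0$, and write
$u=r(\cos\varphi,\sin\varphi)$ with $0\le\varphi\le\pi$. Then
\[
 A^2=r^2+L^2-2rL\cos\varphi,
 \qquad
 F^2=r^2+\tau^2+c^2-2r\tau\cos\varphi+2rc\sin\varphi.
\]
Since $\sin\varphi$ is a concave function of $\cos\varphi$, the quantity $F^2$
is a concave function of $A^2$. It remains to compute its slope at $u_0$, which
corresponds to an angle $\varphi_0\in(0,\pi)$.

By the Euclidean Ptolemy inequality, the two functions
\[
 L|u-v_0|+rr'-AB_0,
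 \qquad
 tF+|u-\zeta|\,G_0-f|u-v_0|
\]
of $\varphi$ are nonnegative. They vanish at $\varphi_0$ by
\eqref{eq:equalities}, so their derivatives vanish there. The derivative of
$|u-\zeta|$ at $\varphi_0$ is zero, because $\zeta$ lies on the ray from
$\bar p$ through $u_0$. Eliminating the derivative of $|u-v_0|$ gives
\[
 tL\,\frac{dF}{d\varphi}=fB_0\,\frac{dA}{d\varphi}
 \qquad\text{at }\varphi_0,
\]
where $dA/d\varphi>0$. The slope of $F^2$ with respect to $A^2$ is therefore
$k$, and \eqref{eq:tangent} follows.

Put $M=F_0G_0$. By \eqref{eq:equalities},
\[
 F_0^2+\frac stM=\frac{fF_0d_0}{t}
 =k\Bigl(A_0^2-rr'\frac{A_0}{B_0}\Bigr).
\]
Combining this with \eqref{eq:tangent}, and arguing symmetrically for $v$, we
obtain
\begin{equation}\label{eq:two-bounds}
 F^2+\frac stM\le k\Bigl(A^2-rr'\frac{A_0}{B_0}\Bigr),
 \qquad
 G^2+\frac tsM\le k'\Bigl(B^2-rr'\frac{B_0}{A_0}\Bigr),
\end{equation}
where $k'=fG_0A_0/(sLB_0)$. Both brackets are positive, so $AB>rr'$. Their
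product is at most $(AB-rr')^2$, because
$A^2B_0/A_0+B^2A_0/B_0\ge2AB$. The Cauchy--Schwarz inequality and
\eqref{eq:two-bounds} now give
\[
 \frac M{st}(tF+sG)^2
 \le\Bigl(F^2+\frac stM\Bigr)\Bigl(\frac tsM+G^2\Bigr)
 \le kk'(AB-rr')^2.
\]
Since $kk'=f^2M/(stL^2)$, this is \eqref{eq:planar}.
\end{proof}

\section{Transport of a failed comparison}\label{sec:transport}

In Sections~\ref{sec:transport}--\ref{sec:main}, $X$ is a geodesic space with
Ptolemaic triangles. If $x$ lies on a geodesic from $x_0$ to $x_1$ and $z\in X$,
then \eqref{eq:ptolemy} gives
\[
 d(z,x)d(x_0,x_1)\le d(z,x_0)d(x,x_1)+d(z,x_1)d(x_0,x).
\]
Thus distance functions are convex along all geodesics.

Fix a unit-speed geodesic $\gamma\colon[0,L]\to X$ from $p$ to $q$, and a point
$y=\gamma(\tau)$ with $0<\tau<L$. The \emph{excess} of $z\in X$ is
\[
 E(z)=d(p,z)+d(z,q)-L.
\]
It is nonnegative and convex along geodesics. Let $\bar z\in H$ be the point
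with $|\bar z-\bar p|=d(z,p)$ and $|\bar z-\bar q|=d(z,q)$. For $c\ge0$, put
$\eta_c=(\tau,-c)$. The distance $|\bar z-\eta_c|$ increases with $c$.

\begin{definition}[Width]\label{def:width}
The \emph{width} $w=w(\gamma,\tau)\ge0$ is given by
\begin{equation}\label{eq:width}
 w^2=\lim_{\varepsilon\downarrow0}\
 \sup\bigl\{d(z,y)^2-(d(p,z)-\tau)^2:\ E(z)\le\varepsilon\bigr\}.
\end{equation}
\end{definition}

The width is finite, since the sublevel sets of $E$ are bounded. It vanishes if
$\dist(z_n,\gamma)\to0$ for every sequence with $E(z_n)\to0$.

For $c>0$, call $z$ \emph{$c$-exceptional} if $d(z,y)>|\bar z-\eta_c|$.

\begin{proposition}[Transport step]\label{prop:step}
Let $z$ be $c$-exceptional with $E(z)>0$, and use the notation of Section~2 with
$\zeta=\bar z$ and $\eta=\eta_c$. Then $\zeta$ satisfies the hypotheses of
Lemma~\ref{lem:position}, and there is a $c$-exceptional point $z'$ with
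\begin{equation}\label{eq:decay}
 E(z')\le(1-\theta)E(z),
 \qquad
 \theta=\min\Bigl\{1,\frac{c^2}{(\alpha+\beta)(a+b)^2}\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We have $a+b>L$ and $f<d(z,y)\le\min\{a+\tau,b+L-\tau\}$. By
Lemma~\ref{lem:position}, $\zeta$ is admissible.

We claim that $f^2\le\alpha a^2+\beta b^2$. The point $\zeta$ remains admissible
when $\eta_c$ is replaced by $\eta_{c'}$ with $0<c'\le c$. In the limit $c'=0$,
the coefficients are positive with sum one, and
\[
 |\zeta-\eta_0|^2=\alpha a^2+\beta b^2-\alpha\beta L^2<\alpha a^2+\beta b^2.
\]
If the claim failed, equality would therefore hold at some depth $c'\in(0,c)$.
At that depth, Lemma~\ref{lem:equalities} gives $u_0=\bar p$ and $v_0=\bar q$.
The second equality in \eqref{eq:equalities} and convexity of $d(z,\cdot)$ along
$\gamma$ then give
\[
 Lf\ge L|\zeta-\eta_{c'}|
 =b|\bar p-\eta_{c'}|+a|\bar q-\eta_{c'}|
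 >b\tau+a(L-\tau)\ge L\,d(z,y).
\]
This is impossible, since $z$ is $c$-exceptional.

Let $s,t$ be given by Lemma~\ref{lem:equalities}. Choose geodesics from $z$ to
$p$ and to $q$, and let $u$ and $v$ be their points at distances $s$ and $t$
from $z$. The points $p,u,z,v,q,y$ lie on one geodesic triangle, so
\begin{align}
 d(u,q)d(v,p)-rr'&\le L\,d(u,v),\label{eq:first-ptolemy}\\
 d(z,y)d(u,v)&\le t\,d(u,y)+s\,d(v,y).\label{eq:second-ptolemy}
\end{align}
Proposition~\ref{prop:planar}, applied to $\bar u$ and $\bar v$, and
\eqref{eq:first-ptolemy} give
\[
 0<t|\bar u-\eta_c|+s|\bar v-\eta_c|\le f\,d(u,v).
\]
If neither $u$ nor $v$ were $c$-exceptional, \eqref{eq:second-ptolemy} would
give $d(z,y)\le f$. Hence one of them is $c$-exceptional. Since
$E(p)=E(q)=0$, convexity gives
\[
 E(u)\le\Bigl(1-\frac sa\Bigr)E(z),
 \qquad
 E(v)\le\Bigl(1-\frac tb\Bigr)E(z).
\]
Now \eqref{eq:decay} follows from \eqref{eq:steps} and $f\ge c$.
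\end{proof}

\begin{theorem}[Comparison with optimal error]\label{thm:comparison}
For every $z\in X$,
\begin{equation}\label{eq:comparison}
 \boxed{d(z,y)\le|\bar z-\eta_w|,}
\end{equation}
and $w$ is the least nonnegative number with this property.
\end{theorem}

\begin{proof}
If $E(z_n)\to0$, then $\bar z_n-(d(p,z_n),0)\to0$. Hence, for every $c\ge0$,
\begin{equation}\label{eq:limit-depth}
 |\bar z_n-\eta_c|^2-(d(p,z_n)-\tau)^2\longrightarrow c^2.
\end{equation}
This shows that no number smaller than $w$ can replace $w$ in
\eqref{eq:comparison}.

Suppose that \eqref{eq:comparison} fails at $z_0$. Then $z_0$ is $c$-exceptional
for some $c>w$. Repeated use of Proposition~\ref{prop:step} gives
$c$-exceptional points $z_n$ with nonincreasing excess. If the excess becomes
zero, we continue with a constant sequence.

Assume that $E(z_n)\to E_\infty>0$. Then all the points $\bar z_n$ lie in the
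compact set of $\zeta\in H$ satisfying
\[
 E_\infty\le a+b-L\le E(z_0),
 \qquad
 f\le\min\{a+\tau,\ b+L-\tau\}.
\]
By Lemma~\ref{lem:position}, this set consists of admissible points, so
$\alpha+\beta$ is bounded on it. The numbers $\theta$ in \eqref{eq:decay} are
then bounded away from zero, which forces $E_\infty=0$.

Thus $E(z_n)\to0$. Since every $z_n$ is $c$-exceptional, \eqref{eq:limit-depth}
gives $w\ge c$, a contradiction.
\end{proof}

A geodesic space is $\CAT(0)$ if and only if the distance from each vertex of a
geodesic triangle to each point of the opposite side is at most the Euclidean
comparison distance \cite[Proposition~II.1.7]{BH}. In our notation, that
distance is $|\bar z-\eta_0|$.

\begin{corollary}[Vanishing width]\label{cor:width}
The space $X$ is $\CAT(0)$ if and only if $w(\gamma,\tau)=0$ for all $\gamma$
and $\tau$.
\end{corollary}

\section{Separation of nearby midpoints}

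We keep the notation $\gamma,\tau,y,E$. The next lemma is a quantitative variant
of the argument by which \cite{FLS} proves uniqueness of geodesics. It allows
almost geodesic points that have no limit.

\begin{lemma}[Midpoint separation]\label{lem:separation}
Let $s_n\to\tau$, let $h_n>0$ tend to zero, and let $z_n\in X$ satisfy
\[
 \frac{E(z_n)}{h_n}\to0,
 \qquad
 d(p,z_n)\to P_\infty,
 \qquad
 d(y,z_n)\to D_\infty>|P_\infty-\tau|.
\]
Let $m_n$ be a midpoint of $\gamma(s_n)$ and $z_n$, and let $m_n'$ be a midpoint
of $\gamma(s_n+h_n)$ and $z_n$. Then
\begin{equation}\label{eq:separation}
 \liminf_{n\to\infty}d(m_n,m_n')
 \ge\frac{D_\infty^2-(P_\infty-\tau)^2}{2L}.
\end{equation}
\end{lemma}

\begin{proof}
If $P_\infty=0$ or $P_\infty=L$, then $z_n$ converges to $p$ or $q$, and
$D_\infty=|P_\infty-\tau|$. Thus $0<P_\infty<L$.

We omit the index $n$. Put $x=\gamma(s)$, $x'=\gamma(s+h)$, and
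\[
 P=d(p,z),\qquad Q=d(q,z),\qquad D=d(x,z),\qquad D'=d(x',z).
\]
Write $E=E(z)=P+Q-L$ and $D'=D+\sigma h$, so that $|\sigma|\le1$. Convexity of
$d(p,\cdot)$ and $d(q,\cdot)$ gives
\[
 \begin{aligned}
 2d(q,m)&\ge2L-2d(p,m)\ge L-s+Q-E,\\
 2d(p,m')&\ge2L-2d(q,m')\ge s+h+P-E.
 \end{aligned}
\]
Every midpoint lies on a geodesic between its two endpoints. Each of the
quadruples $(q,x',m,z)$, $(p,x,m',z)$, and $(m,x,x',m')$ therefore lies on a
geodesic triangle, and
\begin{align}
 d(q,m)D'&\le(L-s-h)\frac D2+Q\,d(m,x'),\label{eq:sep-one}\\
 d(p,m')D&\le s\,\frac{D'}2+P\,d(m',x),\label{eq:sep-two}\\
 d(m,x')d(m',x)&\le\frac{DD'}4+h\,d(m,m').\label{eq:sep-three}
\end{align}
Substituting the lower bounds for $d(q,m)$ and $d(p,m')$ in \eqref{eq:sep-one}
and \eqref{eq:sep-two}, we find
\[
 2d(m,x')\ge D'+hU,
 \qquad
 2d(m',x)\ge D+hV,
\]
where
\[
 U=\frac{D+(L-s)\sigma}{Q}-\frac{ED'}{hQ},
 \qquad
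 V=\frac{D-s\sigma}{P}-\frac{ED}{hP}.
\]
The numbers $U$ and $V$ are bounded, so both lower bounds are positive for
large $n$. Inequality \eqref{eq:sep-three} then gives
\[
 4d(m,m')\ge UD+VD'+hUV=D(U+V)+o(1).
\]
Since $P+Q\to L$ and $E/h\to0$,
\[
 U+V=\frac{L\bigl(D+\sigma(P-s)\bigr)}{PQ}+o(1)
 \ge\frac4L\bigl(D_\infty-|P_\infty-\tau|\bigr)+o(1).
\]
Finally, $2D_\infty\ge D_\infty+|P_\infty-\tau|$, and \eqref{eq:separation}
follows.
\end{proof}

\begin{proposition}[Width and oscillation]\label{prop:oscillation}
Let $m$ be any midpoint map, and let $B=\{z:E(z)\le L\}$. Then
\begin{equation}\label{eq:oscillation}
 w(\gamma,\tau)^2
 \le2L\,\limsup_{h\downarrow0}\ \sup_{z\in B}
 d\bigl(m(\gamma(\tau),z),\,m(\gamma(\tau+h),z)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $w>0$. Choose $z_n$ with $E(z_n)\to0$ that attain the limit
in \eqref{eq:width}. Pass to a subsequence along which $d(p,z_n)$ and $d(y,z_n)$
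converge. Lemma~\ref{lem:separation} applies with $s_n=\tau$ and
$h_n=\sqrt{E(z_n)}+1/n$, and its lower bound is $w^2/(2L)$.
\end{proof}

\section{The characterization theorem}\label{sec:main}

We call $X$ \emph{uniformly convex} if for all $R,\varepsilon>0$ there is
$\delta>0$ with the following property. Whenever $d(o,x)\le R$, $d(o,x')\le R$,
and $d(x,x')\ge\varepsilon$, every midpoint of $x$ and $x'$ lies within distance
$R-\delta$ of $o$. The dependence of $\delta$ on $R$ and $\varepsilon$ is
unrestricted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a $\CAT(0)$ space, the midpoint is unique and $\frac12$-Lipschitz in each
endpoint. The midpoint $m$ of $p$ and $q$ also satisfies
\[
 d(z,m)^2\le\tfrac12d(z,p)^2+\tfrac12d(z,q)^2-\tfrac14d(p,q)^2.
\]
Thus (a) implies (b) and (d). Clearly (b) implies (c). Under (c),
Proposition~\ref{prop:oscillation} shows that every width is zero, and
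Corollary~\ref{cor:width} gives (a).

Assume (d). Interlacing with a constant sequence shows that every sequence as in
(d) converges to each midpoint of $p$ and $q$. Fix $\gamma$, and let
$E(z_n)\to0$. Let $\gamma_n\colon[0,L]\to X$ parametrize, at constant speed, a
geodesic from $p$ to $z_n$ followed by a geodesic from $z_n$ to $q$. Its
Lipschitz constant tends to one. If $\gamma_n(t_i)\to\gamma(t_i)$ for $i=1,2$,
then the points $\gamma_n((t_1+t_2)/2)$ form a sequence as in (d) for
$\gamma(t_1)$ and $\gamma(t_2)$. They therefore converge to
$\gamma((t_1+t_2)/2)$. By induction, $\gamma_n\to\gamma$ at all dyadic multiples
of $L$, and hence uniformly. Thus $\dist(z_n,\gamma)\to0$. Every width vanishes,
and (a) follows.

Suppose next that $X$ is uniformly convex. Let $(z_n)$ be as in (d), let $m$ be
a midpoint of $p$ and $q$, and put $R=d(p,q)/2$. We may assume that $R>0$.
Moving $z_n$ toward $p$ by a distance tending to zero, we may also assume that
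$d(p,z_n)\le R$. If $d(z_n,m)\ge\varepsilon$ along a subsequence, then midpoints
$x_n$ of $z_n$ and $m$ satisfy $d(p,x_n)\le R-\delta$. Convexity gives
$d(q,x_n)\le R+o(1)$, contradicting $d(p,q)=2R$. Hence $z_n\to m$, and (d)
holds.

Finally, let $X$ be locally compact, and suppose that some width of $\gamma$ is
positive. There are points $z_n$ with $E(z_n)\to0$ and
$\dist(z_n,\gamma)>\rho$ for some $\rho>0$. Decrease $\rho$ so that the closed
$2\rho$-neighborhood $N$ of $\gamma$ is compact. A geodesic from $p$ to $z_n$
contains a point at distance exactly $\rho$ from $\gamma$, and the excess of this
point is at most $E(z_n)$. A subsequential limit $z$ of these points satisfies
$E(z)=0$ and $\dist(z,\gamma)=\rho$.

Put $\tau=d(p,z)\in(0,L)$ and $D=d(z,\gamma(\tau))$. If $\gamma(t)$ is nearest to
$z$, then $|t-\tau|\le\rho$, so $\rho\le D\le2\rho$. Let $t_n$ decrease strictly
to $\tau$, and let $x_n$ be a midpoint of $\gamma(t_n)$ and $z$. These midpoints
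eventually lie in $N$, so after passing to a subsequence they converge. On the
other hand, Lemma~\ref{lem:separation}, applied with $s_n=t_{n+1}$,
$h_n=t_n-t_{n+1}$, and the constant sequence $z$, gives
\[
 \liminf_{n\to\infty}d(x_{n+1},x_n)\ge\frac{D^2}{2L}>0.
\]
This contradiction shows that all widths vanish.
\end{proof}

\section{Linear intervals and the filling of gaps}

For points $u,v$ of a metric space, put
\[
 I(u,v)=\{x:\ d(u,x)+d(x,v)=d(u,v)\}.
\]
The space has \emph{linear intervals} if
\begin{equation}\label{eq:linear}
 d(x,y)=|d(u,x)-d(u,y)|
 \qquad\text{whenever }x,y\in I(u,v).
\end{equation}
Replacing $u$ by $v$ in the displayed equality gives the same condition. In such
a space, two points are joined by at most one geodesic. A \emph{gap} is a pair of
distinct points $\{b,c\}$ with $I(b,c)=\{b,c\}$.

The averaging formula in the next lemma is that of \cite{FLS}. Here we insert a
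whole segment, and only across a gap.

\begin{lemma}[Filling one gap]\label{lem:gap}
Let $Y$ be a Ptolemy space with linear intervals, and let $\{b,c\}$ be a gap of
length $\ell=d(b,c)$. Adjoin points $a_\lambda$ for $0<\lambda<1$, with
\begin{equation}\label{eq:filling}
 d(a_\lambda,x)=(1-\lambda)d(b,x)+\lambda d(c,x)\quad(x\in Y),
 \qquad
 d(a_\lambda,a_\mu)=|\lambda-\mu|\ell.
\end{equation}
The result is a Ptolemy space with linear intervals, and every other gap of $Y$
remains a gap.
\end{lemma}

\begin{proof}
Add an auxiliary point $\infty$ at distance one from all other points. The
triangle inequalities are then the instances of \eqref{eq:ptolemy} that involve
$\infty$, and \eqref{eq:filling} also holds for $x=\infty$. It suffices to check
\eqref{eq:ptolemy} for distinct points.

If one of the four points is new, the inequality is a convex combination of the
inequalities with $b$ and with $c$ in its place. If at least three are new, the
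distance from the fourth is affine in $\lambda$ or all four lie on the segment.
In both cases, one product of opposite distances is the sum of the other two.
For two new points $a_\lambda,a_\mu$ and two old points $x,x'$, put
\[
 \begin{aligned}
 \Pi&=d(a_\lambda,x)d(a_\mu,x'),& U&=d(b,x)d(c,x'),\\
 \Pi'&=d(a_\lambda,x')d(a_\mu,x),& V&=d(c,x)d(b,x').
 \end{aligned}
\]
Then $|\Pi-\Pi'|=|\lambda-\mu|\,|U-V|$ and $\Pi+\Pi'\ge|\lambda-\mu|(U+V)$.
Since $|U-V|\le\ell\,d(x,x')\le U+V$, all three inequalities follow.

We verify \eqref{eq:linear} in three cases. First let $u,v\in Y$. By
\eqref{eq:filling}, a new point lies in $I(u,v)$ if and only if both $b$ and $c$
do. In particular, the other gaps persist. Suppose that $b,c\in I(u,v)$, say with
$d(u,c)=d(u,b)+\ell$. Because $\{b,c\}$ is a gap, every old point $x\in I(u,v)$
satisfies $d(u,x)\le d(u,b)$ or $d(u,x)\ge d(u,c)$. Now \eqref{eq:linear} follows
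from \eqref{eq:filling} and the corresponding property of $Y$.

Next let $u=a_\lambda$ and $v\in Y$. The old points of $I(u,v)$ are those of
$I(b,v)\cap I(c,v)$, and any two of them satisfy \eqref{eq:linear}. If $I(u,v)$
contains a new point other than $u$, then the slope of $d(\cdot,v)$ on the new
segment has absolute value one. By symmetry, assume that $d(c,v)=d(b,v)+\ell$.
The new points of $I(u,v)$ are then the $a_\mu$ with $\mu\le\lambda$. For an old
point $x\in I(u,v)\subseteq I(b,v)\cup\{a_\mu:\mu\le\lambda\}$,
\[
 d(a_\mu,x)\le\mu\ell+d(b,x)=d(a_\mu,v)-d(x,v),
\]
and the triangle inequality gives equality. This proves \eqref{eq:linear}.

Finally, let $u=a_\lambda$ and $v=a_\mu$ with $\lambda\le\mu$. Every $x\in Y$
satisfies
\[
 d(u,x)+d(x,v)\ge\min\{\lambda+\mu,\ 2-\lambda-\mu\}\,\ell>(\mu-\lambda)\ell.
\]
Hence $I(u,v)$ is contained in the new segment.
\end{proof}

Let $Y^+$ be obtained by filling all gaps of $Y$. For points on two different
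new segments, we apply the first formula of \eqref{eq:filling} in both variables.
This agrees with filling the two gaps in either order. Every finite subset of
$Y^+$ thus arises from finitely many applications of Lemma~\ref{lem:gap}, so
$Y^+$ is a Ptolemy space with linear intervals. It has the same diameter as $Y$.

\begin{lemma}[Filling all gaps]\label{lem:all-gaps}
If $Y$ is a complete Ptolemy space with linear intervals, then $Y^+$ is complete,
and any two points of $Y$ are joined by a geodesic in $Y^+$.
\end{lemma}

\begin{proof}
A Cauchy sequence in $Y^+$ has a subsequence that lies in $Y$, or in one new
segment, or in pairwise different new segments. The first two kinds converge. If
$a$ and $a'$ lie in different new segments, then $d(a,a')\ge\dist(a,Y)$ by
\eqref{eq:filling}. A subsequence of the third kind therefore approaches $Y$, and
so converges as well.

For $u,v\in Y$, the function $d(u,\cdot)$ maps the interval $I(u,v)$ of $Y$
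isometrically onto a closed subset of $[0,d(u,v)]$. Each complementary interval
corresponds to a gap of $Y$, and the segment filling it belongs to the interval
$I(u,v)$ of $Y^+$. By \eqref{eq:linear}, the latter is isometric to $[0,d(u,v)]$.
\end{proof}

\section{A complete uniquely geodesic example}

Let $X_0=\{p,q,x,x'\}$, with $d(p,q)=19/10$ and all other distances between
distinct points equal to one. This is a Ptolemy space. Its nondegenerate triangle
inequalities are strict, so it has linear intervals. For countable ordinals, put
$X_{\alpha+1}=X_\alpha^+$, and at a limit ordinal $\alpha$ let $X_\alpha$ be the
completion of $\bigcup_{\beta<\alpha}X_\beta$.

\begin{proposition}[Linear intervals survive completion]\label{prop:limit}
Every $X_\alpha$ is a complete Ptolemy space with linear intervals.
\end{proposition}

\begin{proof}
We use transfinite induction. Successor steps were treated in the preceding
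section, and \eqref{eq:ptolemy} passes to completions. It remains to prove
\eqref{eq:linear} for a limit ordinal $\alpha$.

To each gap $e$ filled before stage $\alpha$, assign a uniform random variable
$\omega_e\in[0,1]$, independently for different gaps. Fix $\beta<\alpha$. Regard
$X_\beta$ as a closed subset of a Banach space. The Bochner integrable
$X_\beta$-valued random variables form a complete metric space
$\mathcal L_\beta$ with distance $\EE\,d(\cdot,\cdot)$. We construct an isometric
embedding $J\colon X_\alpha\to\mathcal L_\beta$ that sends each point of
$X_\beta$ to the corresponding constant.

We extend $J$ from $X_\beta$ one stage at a time, so that its values on
$X_\delta$ depend only on variables of gaps already filled in $X_\delta$. For a
point $a_\lambda$ of a newly filled gap $e=\{b,c\}$, put
\[
 J(a_\lambda)=
 \begin{cases}
  J(c),&\omega_e<\lambda,\\
  J(b),&\omega_e\ge\lambda.
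 \end{cases}
\]
The variables of the new gaps are independent of each other and of the earlier
values of $J$. Taking expectations therefore reproduces \eqref{eq:filling}, so
the extension is isometric. At limit stages, extend $J$ by continuity.

Let $x,y\in I(u,v)$ in $X_\alpha$, and let $\varepsilon>0$. Choose $\beta<\alpha$
and $u',x',y'\in X_\beta$ within distance $\varepsilon$ of $u,x,y$, respectively.
Let $J$ be the embedding for this $\beta$. The random variable
\[
 d(Ju,Jx)+d(Jx,Jv)-d(Ju,Jv)
\]
is nonnegative and has mean zero. The same is true with $y$ in place of $x$.
Hence $Jx,Jy\in I(Ju,Jv)$ almost surely. Since $X_\beta$ has linear intervals,
\[
 d(x,y)=\EE\,d(Jx,Jy)=\EE\,\bigl|d(Ju,Jx)-d(Ju,Jy)\bigr|.
\]
We also have $\EE\,d(Ju,u')=d(u,u')\le\varepsilon$, and likewise for $x$ and $y$.
Thus
\[
 d(x,y)\le|d(u',x')-d(u',y')|+4\varepsilon
 \le|d(u,x)-d(u,y)|+8\varepsilon.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:linear}.
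\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $X=\bigcup_{\alpha<\omega_1}X_\alpha$, where $\omega_1$ is the first
uncountable ordinal. Every countable subset of $X$ lies in some $X_\alpha$. By
Proposition~\ref{prop:limit}, $X$ is a complete Ptolemy space with linear
intervals, and its diameter is $19/10$. It is geodesic by
Lemma~\ref{lem:all-gaps}, and hence uniquely geodesic.

If $X$ were $\CAT(0)$, the midpoint $m$ of the points $p,q\in X_0$ would satisfy
\[
 \max\{d(x,m)^2,\ d(x',m)^2\}\le1-\Bigl(\frac{19}{20}\Bigr)^2<\frac14.
\]
This contradicts $d(x,x')=1$.
\end{proof}

\section{Further remarks}

Theorem~\ref{thm:comparison} holds in every geodesic Ptolemy space, including
those of \cite{FLS} and Theorem~\ref{thm:example}. It locates the whole failure
of triangle comparison along the side $\gamma$. In the space of
Theorem~\ref{thm:example}, some width is positive, although every point of zero
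excess lies on the corresponding geodesic. Thus the limit in \eqref{eq:width}
cannot be replaced by the value at $\varepsilon=0$, even in a complete space.

This is also where the argument stops for a merely continuous midpoint map.
Proposition~\ref{prop:oscillation} separates midpoints of the pairs $(y,z_n)$ and
$(\gamma(\tau+h_n),z_n)$. The first endpoints converge, but the points $z_n$ need
not have a convergent subsequence. Condition (c) supplies the required uniformity
in the second endpoint. Continuity at each fixed pair does not supply it
directly.

\end{document}
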